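# Reactive Islands for N Degrees-of-Freedom Hamiltonian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct reactive islands, and compute the flux through them, for a reaction coordinate weakly coupled to any number of oscillators. All constants in our estimates are independent of the dimension. On a surface of section made of turning points, the first forward and backward islands are strictly convex and have no holes. They overlap precisely above a threshold energy $E_c$, given to leading order by a Melnikov integral. The flux through the overlap is an incomplete beta function of $E_c/E$, with a relative error that is quadratic in the coupling and uniform down to the threshold. We also prove that Lagrangian descriptors locate the islands with exponentially small error, and that both fluxes can be computed to any relative accuracy at a cost polynomial in the dimension.

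## I. Introduction

A trajectory that enters a potential well over a saddle may remain there for a long time, or it may turn once and leave by the way it came. The proportion that leaves at once is the first dynamical correction to a statistical reaction rate. Reactive island theory expresses this proportion as the overlap of two regions on a Poincaré section. This paper determines these regions and their overlap for an arbitrary number of degrees-of-freedom (DoF).

### A. Two and Three Degrees-of-Freedom Hamiltonian Systems

For 2 DoF, the stable and unstable cylinders of a periodic orbit enclose the reactive trajectories [2]. Their sections bound the reactive islands, whose overlaps are the input of a kinetic theory [3,4]. In higher dimensions a normally hyperbolic invariant manifold (NHIM) replaces the periodic orbit. Its stable and unstable manifolds need not intersect in a way that defines a turnstile [5,6].

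Krajňák, García-Garrido and Wiggins [1] realized the islands for 3 DoF. They evaluated a Lagrangian descriptor (LD) on a four-dimensional grid, kept the points below a cut-off, and triangulated them. For a weakly coupled double well, their fluxes agree with Monte Carlo values to within 5%. Convergence is not proved, the absence of holes is checked numerically, and the grid grows exponentially with the number of DoF.

### B. N Degrees-of-Freedom Hamiltonian Systems

Other computational approaches use normal forms with Monte Carlo sampling [7,8], support vector machines [9], Voronoi tessellations [10] and asymptotic trajectories [11]. Rigorous results on LDs concern mainly their singularities near saddles [12], and their minima can miss invariant manifolds [13]. Fluxes can be written exactly as action integrals [14,15], provided the relevant invariant sets are known.

The closest analytical results are of two kinds. For 2 DoF, Gomide, Guardia and Seara [16] found the threshold energy for the intersection of two cylinders in a kink–defect model. In higher dimensions, orbits homoclinic to a centre manifold have been classified locally near a homoclinic loop [17]. Separately, the turnover theory of Mel'nikov and Meshkov [18] and of Pollak, Grabert and Hänggi [19] treats an infinite bath by formal perturbation theory. We borrow from [19] the use of normal modes, and the picture of one excursion into the well as a displacement of the bath.

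Our main result concerns $N=n+1$ DoF at energy $E$ above the saddle. The flux through the intersection of the first forward and backward islands is

$$
\varphi_\cap=e^{O(\mu)}\,\frac{(2\pi E)^n}{n!\,\prod_j\nu_j}\,Z_n\!\left(\frac{E_c}{E}\right),
\qquad
Z_n(s)=\frac{\int_{\sqrt s}^1(1-t^2)^{n-1/2}\,dt}{\int_0^1(1-t^2)^{n-1/2}\,dt}.
\tag{1}
$$

Here $\nu_j$ are the bath frequencies and $\mu$ is quadratic in the coupling. The function $Z_n(s)$ is the regularized incomplete beta function $I_{1-s}(n+\frac12,\frac12)$. The error is relative, and its constant depends on neither $n$ nor $E$.

This does not follow from first-order perturbation theory, because a relative error $\mu$ in the radius of an island changes its volume by a factor of about $e^{2n\mu}$. We show instead that all the islands are sublevel sets of one convex function. Its Hessian differs from the identity by an operator whose *trace* is $O(\mu)$. We know of no earlier proof of convexity, or of a dimension-independent error bound, for reactive islands.

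Sections II and III introduce the Hamiltonian and the surface of section. Section IV establishes the geometry of the islands, Sec. V treats LDs, and Sec. VI proves Eq. (1). Section VII returns to the double well of [1], and Sec. VIII concludes.

## II. Hamiltonian with N Degrees-of-Freedom

We consider

$$
H=\frac{\xi^2}{2}+\frac12\sum_{j=1}^n\left(p_j^2+\nu_j^2y_j^2\right)+U(x,b),
\qquad U=-\frac{x^2}{2}+W(x,b),\qquad b=Gy.
\tag{2}
$$

The reactive DoF is $(x,\xi)$, all $\nu_j>0$, and $G$ is an $m\times n$ matrix with columns $g_j$. The smooth function $W$ vanishes at the origin together with its first and second derivatives. Any kinetic-plus-potential Hamiltonian has this form in the normal modes of a nondegenerate index-one saddle, after rescaling time.

We assume that there is a well on the side $x>0$. Precisely, with $V(x)=U(x,0)$, there are $a,k,\beta,K>0$ such that:

- $V<0$ on $(0,a)$ and $V(a)=0$;
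- $U_x\ge k$ for $x\ge a$, $|b|\le\beta$;
- $\|D^3W\|\le K$ for $-1\le x\le a+1$, $|b|\le\beta$.

**Throughout, $c$, $C$ and the constants in $O(\cdot)$ depend only on $V,k,\beta,K$.** They do not depend on $n$, $m$, $G$, $E$ or the frequencies. No non-resonance condition is imposed.

With $\nu=\operatorname{diag}(\nu_j)$, we measure the coupling by

$$
\theta=\|G\|^2+\|G\nu^{-1}\|^2,\qquad \mu=\sum_j|g_j|^2\left(1+\nu_j^{-2}\right).
$$

Thus $\theta\le\mu$, with equality if $m=1$. Our standing hypothesis is

$$
E>0,\qquad \delta:=\sqrt{\theta(1+E)}\le\delta_0,
\tag{3}
$$

where $\delta_0>0$ is a sufficiently small constant of the above kind. Energies up to order $1/\theta$ are therefore allowed.

Put $z=p+i\nu y\in\mathbb C^n\simeq\mathbb R^{2n}$ and $Bz=G\nu^{-1}\operatorname{Im}z=b$. The bath energy is $|z|^2/2$, and the equations of motion are

$$
\ddot x=-U_x(x,Bz),\qquad \dot z=i\nu z-G^TW_b(x,Bz).
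\tag{4}
$$

We work in the region $x\ge-1$, $|b|<\beta$, where $U\ge-C_0/2$ for a constant $C_0\ge1$. There, $H\le E$ implies

$$
z\in\mathcal B_E:=\{|z|^2\le2E+C_0\},\qquad |b|\le C\delta.
\tag{5}
$$

In particular, trajectories cannot leave the region through $|b|=\beta$. Along a piece of trajectory on which $x\in[-1,a+1]$ is monotone, we have $d(\xi^2/2)/dx=-V'(x)+O(\delta)$. Hence

$$
\xi^2/2+V(x)\ \text{ varies by at most } C\delta \text{ on such a piece.}
\tag{6}
$$

Let $\gamma$ be the homoclinic solution of $\ddot\gamma=-V'(\gamma)$ with $\gamma(0)=a$. Its variational equation $\ddot u+V''(\gamma)u=0$ has the solution $\dot\gamma$, and a solution $\psi$ with $\psi(0)=1$, $\dot\psi(0)=0$.

Since $V''(\gamma)=-1+O(e^{-t})$, we have $\psi,\dot\psi\sim\ell e^t$ as $t\to\infty$. Also $\gamma$, $-\dot\gamma$ and $\ddot\gamma$ are asymptotic to the same positive multiple of $e^{-t}$. The Wronskian is $\psi\ddot\gamma-\dot\psi\dot\gamma=-V'(a)<0$, so $\ell<0$.

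## III. Choice of surface of section

Fix $0<\rho<\min(1,a/2,\beta)$ so that $\|D^2W\|\le1/8$ for $|x|,|b|\le\rho$. We call the slab $|x|\le\rho$ the *bottleneck*. In it $V\le0$, and

$$
\ddot x/x\ge1/2\quad\text{whenever } x\ne0,\ |b|\le|x|.
\tag{7}
$$

Next fix $T>0$ so that

$$
\gamma(T)\le\rho/8,\qquad |\psi(T)-\dot\psi(T)|\le-\tfrac14\big(\psi(T)+\dot\psi(T)\big).
\tag{8}
$$

Our section consists of the outer turning points of the reactive DoF:

$$
\Sigma_E=\{H=E,\ \xi=0,\ x>a-r,\ |b|<\beta\}.
$$

The small constant $r$ is chosen after $T$, and $\delta_0$ is chosen last. By (5), $U_x\ge k/2$ on $\Sigma_E$. The flow is therefore transverse to $\Sigma_E$, and $z$ is a coordinate on it. The symplectic form restricts to $\sum dp_j\wedge dy_j$, so the flux through a set is its volume in $z$ divided by $\prod\nu_j$.

The *first forward island* $\mathcal I^+$ is the set of points of $\Sigma_E$ whose trajectory enters the bottleneck at $x=\rho$ and first leaves it at $x=-\rho$. A trajectory that enters and never leaves is called *trapped*. As in Conley's theory [2], trapped trajectories form a branch of the stable manifold of the invariant set in the bottleneck, the NHIM. We use only this description of the stable manifold.

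Time reversal acts on $\Sigma_E$ as the reflection $\mathcal R:(y,p)\mapsto(y,-p)$. The *first backward island* is $\mathcal I^-=\mathcal R\mathcal I^+$. Points of $\mathcal I^+\cap\mathcal I^-$ enter the well, turn once and leave. We write $\varphi$ for the flux through either island and $\varphi_\cap$ for the flux through their intersection.

## IV. Convexity of Reactive Islands

### A. The energy of trapped trajectories

For each bath state $z$ we seek the turning point $X(z)$ from which the trajectory is trapped. We use the Lyapunov–Perron method [20], applied only to the variables $x$ and $b$.

**Proposition 1.** *There are a function $F:\mathbb R^{2n}\to\mathbb R$ and a symmetric matrix $A\ge0$, both independent of $E$, with the following properties.*

*(a) For $z\in\mathcal B_E$, some trajectory starting at $(x,\xi,z)=(X(z),0,z)$ has energy $F(z)$ and satisfies $|x-\gamma|+|\xi-\dot\gamma|\le C\delta$ for all $t\ge0$. Outside $\mathcal B_E$ we have $F>E$.*

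*(b) The matrix $A$ commutes with $\mathcal R$, and $\alpha:=\|A\|\le C\theta\le1/10$ and $\operatorname{tr}A\le C\mu$. The function $F$ is $C^1$, and for all $z,w$,*

$$
\left|F(z+w)-F(z)-\nabla F(z)\cdot w-\tfrac12|w|^2\right|\le\tfrac12\langle w,Aw\rangle,
\tag{9}
$$

$$
|\nabla F(z+w)-\nabla F(z)-w|\le\alpha|w|.
\tag{10}
$$

*(c) The minimum of $F$ is $0$. It is attained at*

$$
z_+=\int_0^\infty e^{-i\nu t}\,G^TW_b(\gamma(t),0)\,dt+O(\theta^{3/2}).
\tag{11}
$$

*Proof.* **Step 1: an integral equation.** For $|\eta|\le1/2$ let $\|h\|_\eta=\sup_{t\ge0}e^{-\eta t}|h(t)|$. Define

$$
\Gamma h(t)=-\frac1{V'(a)}\left[\dot\gamma(t)\int_0^t\psi h\,ds+\psi(t)\int_t^\infty\dot\gamma h\,ds\right].
$$

Then $u=\Gamma h$ solves $\ddot u+V''(\gamma)u=h$ with $\dot u(0)=0$. The asymptotics of $\dot\gamma$ and $\psi$ give $\|u\|_\eta+\|\dot u\|_\eta\le C\|h\|_\eta$.

Let $\chi_s$ be a smooth radial map that is the identity on the ball of radius $s$. We take $|\chi_s(w)|\le\min(|w|,2s)$, $\|D\chi_s\|\le C$ and $\|D^2\chi_s\|\le C/s$, bounds which do not depend on the dimension. For a small $\sigma$, put $\tilde u=\chi_\sigma(u)$, $\tilde b=\chi_{\sigma^2}(b)$ and

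$$
P=U_x(\gamma+\tilde u,\tilde b)-V'(\gamma)-V''(\gamma)\tilde u,\qquad Q=W_b(\gamma+\tilde u,\tilde b).
$$

With $C$ independent of $\sigma$,

$$
|P|\le C\sigma^2,\qquad |P_u|\le C\sigma,\qquad \|P_b\|+|Q|+\|DQ\|\le C.
$$

The second derivatives of $P$ and $Q$ in $(u,b)$ are bounded once $\sigma$ is fixed.

Set $f_z(t)=Be^{i\nu t}z$ and $M(t)=Be^{i\nu t}G^T$, so that $\|M(t)\|\le\theta$. Writing $x=\gamma+u$ in (4) leads to

$$
u=-\Gamma P(\cdot,u,b),\qquad b(t)=f_z(t)-\int_0^tM(t-s)\,Q(s,u,b)\,ds.
\tag{12}
$$

Take $\eta=1/4$ or $1/2$. For some $C_1\ge1$, increments $(\Delta u,\Delta b)$ change the two right-hand sides by at most

$$
C_1\big(\sigma\|\Delta u\|_\eta+\|\Delta b\|_\eta\big)\qquad\text{and}\qquad C_1\theta\big(\|\Delta u\|_\eta+\|\Delta b\|_\eta\big).
$$

Choose $\sigma\le1/(4C_1)$ and $\theta\le1/(16C_1^2)$. Then (12) is a contraction with constant $1/2$ in the norm $\|u\|_\eta+4C_1\|b\|_\eta$. Call its solution $Y_z=(u_z,b_z)$. We fix $\sigma$ so small that also $\|u_z\|_0\le C\sigma^2\le\sigma$, and define

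$$
X(z)=a+u_z(0),\qquad F(z)=\tfrac12|z|^2+U\big(X(z),\chi_{\sigma^2}(Bz)\big).
$$

Since $F(z)\ge(|z|^2-C_0)/2$, we have $F>E$ outside $\mathcal B_E$.

Let $z\in\mathcal B_E$. As long as $|b_z|\le\sigma^2$, the cut-offs are inactive, and (12) describes a solution of (4) with energy $F(z)\le E+C$. Conservation of energy gives $|b_z|\le C\delta<\sigma^2$, as in (5). By continuity this holds for all $t\ge0$. The first equation in (12), with $\eta=0$, then gives $\|u_z\|_0+\|\dot u_z\|_0\le C\delta$. This proves (a).

**Step 2: second differences.** Write $\Delta^2Y=Y_{z+w}+Y_{z-w}-2Y_z$, and likewise for other functions of $z$. The contraction estimate gives $\|Y_{z\pm w}-Y_z\|_{1/4}\le C\|f_w\|_{1/4}$. By Taylor's theorem,

$$
\Delta^2P(t,Y)=DP(t,Y_z)\,\Delta^2Y+O\big(e^{t/2}\|f_w\|_{1/4}^2\big),
$$

and the same holds for $Q$.

The term $f_z$ is linear in $z$, so it drops out of the second difference of (12). The contraction estimate with $\eta=1/2$ yields $\|\Delta^2Y\|_{1/2}\le C\|f_w\|_{1/4}^2$. Now $F-|z|^2/2$ is a function of $Y_z(0)$ with bounded first and second derivatives. Therefore

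$$
\big|\Delta^2F-|w|^2\big|\le C\|f_w\|_{1/4}^2.
$$

Integrating the derivative of $e^{-t/2}|f_w|^2$ shows that

$$
\|f_w\|_{1/4}^2\le\tfrac32\int_0^\infty e^{-t/2}\big(|f_w|^2+|\dot f_w|^2\big)\,dt.
$$

Hence $\big|\Delta^2F-|w|^2\big|\le\langle w,Aw\rangle$, where for a suitable constant $C_2$

$$
\langle w,Aw\rangle:=C_2\int_{-\infty}^\infty e^{-|t|/2}\big(|f_w|^2+|\dot f_w|^2\big)\,dt.
$$

We have $f_w=G\nu^{-1}\operatorname{Im}(e^{i\nu t}w)$ and $\dot f_w=G\operatorname{Re}(e^{i\nu t}w)$, and $e^{i\nu t}$ is orthogonal. It follows that $\|A\|\le4C_2\theta$ and $\operatorname{tr}A=4C_2\mu$. The identity $f_{\mathcal Rw}(t)=f_w(-t)$ shows that $A$ commutes with $\mathcal R$.

Every mollification of the continuous function $F$ thus has its Hessian between $I-A$ and $I+A$. Passing to the limit proves (b).

**Step 3: the minimum.** We first show that $F\ge0$ on $\mathcal B_E$. The $\omega$-limit set of the trajectory in (a) contains a complete orbit of energy $F(z)$ on which $|x|,|b|\le C\delta$. Let $x_*,b_*,z_*$ be the suprema of $|x|,|b|,|z|$ on that orbit.

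A bounded solution of $\ddot x-x=-W_x$ satisfies $x_*\le\sup|W_x|\le C(x_*^2+b_*^2)$. Thus $x_*\le Cb_*^2$. Since $b_*^2\le\theta z_*^2$,

$$
F(z)\ge\tfrac12z_*^2-Cb_*^3\ge\left(\tfrac12-C\delta\theta\right)z_*^2\ge0.
$$

To find a zero of $F$, replace the second equation in (12) by $b(t)=\int_t^\infty M(t-s)Q\,ds$. The same estimates make this system a contraction for $\eta=-1/2$. We have $P(t,0,0)=0$ and $Q(t,0,0)=O(e^{-2t})$, so the solution has norm $O(\theta)$ and the cut-offs are inactive.

Put $z(t)=\int_t^\infty e^{i\nu(t-s)}G^TQ\,ds$. This gives a solution of (4) that tends to the saddle and therefore has zero energy. It also solves (12) with $z=z_+:=z(0)$, so $F(z_+)=0$ by uniqueness.

Replacing $Q$ by $Q(t,0,0)$ in the integral for $z(0)$ gives (11). The point $z_+=O(\theta^{1/2})$ is interior to $\mathcal B_E$, so it is a local minimum of $F$. It is the global minimum because $F$ is convex by (9). ∎

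### B. The fate of the other trajectories

**Lemma 2.** *Start a trajectory at $(x_0,0,z)$ with $x_0>a-r$, $|Bz|<\beta$ and energy $h\le E$. It descends monotonically past $x=\rho$ to $x\le\rho/4$. It then leaves the bottleneck at $-\rho$ if $h>F(z)$, leaves at $+\rho$ if $h<F(z)$, and is trapped if $h=F(z)$. If its residence time in the bottleneck is at least $\tau\ge C$, then*

$$
|h-F(z)|\le Ce^{-3\tau/4}.
\tag{13}
$$

*Proof.* Put $\Delta=x_0-X(z)$. The difference $h-F(z)=U(x_0,Bz)-U(X(z),Bz)$ has the sign of $\Delta$.

Suppose first that $x_0>a+r$, so that $\Delta>0$. The trajectory reaches $x=a$ with $\xi^2/2\ge kr$. By (6), $\xi^2/2\ge kr/2$ until it reaches $x=-\rho$. Its residence time is bounded by a constant, and the claims follow.

Now let $|x_0-a|\le r$. By Gronwall's inequality the trajectory is within $O(r+\delta)$ of $(\gamma,\dot\gamma)$ on $[0,T]$. Since $\ddot x<0$ near $t=0$, the descent is monotone on this interval, and $0<x(T)\le\rho/4$. If $\Delta=0$, the trajectory is that of Proposition 1(a) and is trapped.

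Otherwise, denote differences from that trapped trajectory by hats, and put $\zeta=\sqrt\theta\,|\hat z|\ge|\hat b|$. Equation (4) gives $\dot\zeta\le C\theta(|\hat x|+\zeta)$, with $\zeta(0)=0$. On $[0,T]$ we also have

$$
\ddot{\hat x}=-V''(\gamma)\hat x+O\big((r+\delta)|\hat x|+\zeta\big).
$$

A second use of Gronwall's inequality gives

$$
(\hat x,\hat\xi)(T)=\Delta\,(\psi,\dot\psi)(T)+O\big((r+\delta)|\Delta|\big),\qquad \zeta(T)=O(\theta|\Delta|).
$$

Put $e_\pm=\hat x\pm\hat\xi$. By (8), for small $r$ and $\delta$, the difference at time $T$ lies in the cone

$$
|e_-|\le|e_+|/2,\qquad \zeta\le|e_+|.
$$

Moreover $e_+(T)$ has the sign of $-\Delta$, and $|e_+(T)|\ge c|\Delta|$.

While both trajectories are in the bottleneck,

$$
\dot e_+=e_+-\widehat{W_x},\qquad \dot e_-=-e_-+\widehat{W_x},\qquad |\widehat{W_x}|\le(|\hat x|+\zeta)/8.
$$

In the cone we have $|\widehat{W_x}|\le|e_+|/4$, so $|e_+|$ grows at a rate of at least $3/4$. On the boundary $|e_-|=|e_+|/2$, the quantity $|e_-|$ decreases. On the boundary $\zeta=|e_+|$, we have $\dot\zeta\le C\theta|e_+|$. The cone is therefore invariant, and $\hat x$ keeps the sign of $-\Delta$, with

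$$
|\hat x|\ge|e_+|/4\ge c|\Delta|\,e^{3(t-T)/4}.
$$

The trapped trajectory satisfies $|x|\le\rho/4$ for $t\ge T$. The other must therefore leave the bottleneck, on the side given by the sign of $-\Delta$. Until it leaves, $|\hat x|\le5\rho/4$. Since $|h-F(z)|\le C|\Delta|$, this proves (13). ∎

### C. The islands and their intersection

Define

$$
\Psi=\max(F,F\circ\mathcal R),\qquad E_c=\min\Psi,\qquad
E_M=\frac12\sum_j\left(\int_0^\infty g_j\cdot W_b(\gamma,0)\cos\nu_jt\,dt\right)^2.
\tag{14}
$$

**Theorem 3.** *Assume (3).*

*(i) The forward island is $\mathcal I^+=\{F<E\}$. It is strictly convex, and its boundary is a $C^1$ sphere of dimension $2n-1$. Every trajectory that enters the bottleneck at $x=\rho$ and passes through it comes directly from $\mathcal I^+$. Every one that enters there and is trapped comes directly from $\partial\mathcal I^+$.*

*(ii) The boundaries $\partial\mathcal I^\pm$ meet if and only if $E\ge E_c$, and $\mathcal I^+\cap\mathcal I^-$ is nonempty if and only if $E>E_c$. The threshold satisfies $\sqrt{E_c}=\sqrt{E_M}+O(\theta^{3/2})$.*

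*(iii) If $E>E_c>C\theta^2E$, the boundaries meet transversally, in a set homeomorphic to $S^{2n-2}$.*

*Proof.* (i) If $F(z)\le E$, some $x_0\ge X(z)$ gives energy $E$, so $z$ is the coordinate of a point of $\Sigma_E$. Lemma 2 gives $\mathcal I^+=\{F<E\}$. Proposition 1(b,c) gives the stated shape.

Choose $x_1\in(0,\rho)$ such that $V(x_1)$ exceeds the maximum of $V$ on $[\rho,a-r/2]$. A trajectory that enters at $\rho$ and does not leave at $\rho$ must reach $x_1$ monotonically, by (7). Follow it backwards from $x_1$. By (6), its velocity does not vanish on $[\rho,a-r/2]$. Beyond that interval $U_x\ge k/2$, so it comes to rest on $\Sigma_E$. Lemma 2 identifies where.

(ii) The function $\Psi$ is strictly convex and $\mathcal R$-invariant. Its unique minimizer $z_c$ therefore lies in the fixed space $\{p=0\}$ of $\mathcal R$. On that space $\Psi=F$, and $F$ takes every value in $[E_c,\infty)$. Since $\mathcal I^+\cap\mathcal I^-=\{\Psi<E\}$, both equivalences follow.

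By (9), $F$ lies between $\frac12(1\pm\alpha)|z-z_+|^2$. Minimizing over $p=0$ places $E_c$ between $\frac12(1\pm\alpha)|\operatorname{Re}z_+|^2$. Equation (11) then gives the estimate for $E_c$.

(iii) Put $v=\nabla F(z_c)$. It is orthogonal to $\{p=0\}$, so $\mathcal Rv=-v$. With $F^+=F$ and $F^-=F\circ\mathcal R$, Eqs. (9) and (10) give

$$
F^\pm(z_c+w)=E_c\pm v\cdot w+\tfrac12|w|^2+R^\pm(w),
\qquad |R^\pm|\le\tfrac12\langle w,Aw\rangle,\quad |\nabla R^\pm|\le\alpha|w|.
\tag{15}
$$

Minimizing the upper and lower bounds for $F^+$, and using $\min F=0$, we obtain

$$
2(1-\alpha)E_c\le|v|^2\le2(1+\alpha)E_c.
\tag{16}
$$

Replace $R^\pm$ by $sR^\pm$ with $0\le s\le1$, and consider a point where both functions equal $E$. There $w\ne0$, $(1-\alpha)|w|^2\le2E$ and $|v\cdot w|\le\alpha|w|^2/2$.

The hypothesis ensures $20\alpha^2E<E_c$. By (16) this gives $\alpha|w|\le|v|/4$, and hence $|v\cdot w|\le|v||w|/8$. The half-difference of the two gradients is within $|v|/4$ of $v$, and their half-sum is within $|w|/10$ of $w$. The gradients are therefore linearly independent, which proves transversality.

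The union of these common level sets over $s\in[0,1]$ is a compact $C^{1,1}$ manifold on which $s$ has no critical point. Flowing along the normalized gradient of $s$ shows that all the level sets are homeomorphic. For $s=0$ the set is the sphere $v\cdot w=0$, $|w|^2=2(E-E_c)$. ∎

Part (i) excludes the holes caused by tangencies in [1]. Under the hypothesis of (iii), the sphere of homoclinic points bounds the two lobes of a turnstile.

## V. Approximating Reactive Islands with Lagrangian Descriptors

Let $t_1$ be the time at which a trajectory from $\Sigma_E$ enters the bottleneck. Consider

$$
L_\tau=\int_{t_1}^{t_1+\tau}|\dot x|\,dt,\qquad
\tilde L_\tau=\int_{t_1}^{t_1+\tau}|\dot x|\,\mathbf 1_{\{|x|>\rho\}}\,dt.
$$

The first is the descriptor of [1]. The second discards motion inside the bottleneck, in the spirit of [11].

**Theorem 4.** *Assume (3). Let $S_\tau$ be either $\{L_\tau\le5\rho/4\}$ with $C\le\tau\le c/\delta$, or $\{\tilde L_\tau=0\}$ with any $\tau\ge C$. Then*

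$$
\partial\mathcal I^+\subset S_\tau\subset\{|F-E|\le s\},\qquad s=Ce^{-3\tau/4}.
$$

*The flux through the convex hull $\mathcal K$ of $S_\tau$ lies between $\varphi$ and $(1+s/E)^{2n}\varphi$. For $E>E_c$, the flux through $\mathcal K\cap\mathcal R\mathcal K$ lies between $\varphi_\cap$ and $\big(1+s/(E-E_c)\big)^{2n}\varphi_\cap$.*

*Proof.* On $\partial\mathcal I^+$ we have $\tilde L_\tau=0$. Proposition 1(a) also gives $L_\tau\le\rho+C\delta(1+\tau)\le5\rho/4$ there.

Suppose a trajectory leaves the bottleneck before time $t_1+\tau$. It first descends to $x\le\rho/4$, so $L_\tau\ge3\rho/2$. By (7) it moves strictly outside the bottleneck, so $\tilde L_\tau>0$. Points of $S_\tau$ therefore have residence time at least $\tau$, and (13) applies.

It follows that $\{F\le E\}\subset\mathcal K\subset\{F\le E+s\}$. By convexity, the last set lies in the dilation of the first about $z_+$ by the factor $1+s/E$. For the intersection, apply the same argument to $\Psi$, dilating about $z_c$. ∎

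The integration time needed for a given relative accuracy thus grows only like $\log n$. Convexity also removes the need for a grid.

**Corollary 5.** *Assume (3) and $E>E_c$, and regard trajectories as exactly computable. A randomized algorithm returns $\varphi_\cap$ within a factor $1+\epsilon$, with probability at least $3/4$. Its cost, including the total integration time, is polynomial in $n$, $1/\epsilon$ and $\log\frac{2+E}{E-E_c}$. The same holds for $\varphi$, with $E_c$ replaced by $0$.*

*Proof.* We use two published results. A convex function given by approximate evaluations can be minimized over a ball in time polynomial in the dimension and the number of digits required [21]. The volume of a convex body given by an approximate membership test, an inner ball and an outer ball can be estimated within a factor $1+\epsilon$, with probability at least $3/4$. The time is polynomial in the dimension, $1/\epsilon$ and the logarithm of the ratio of the radii [22].

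For $z\in\mathcal B_E$, bisect on $x_0\in(a-r,a+r)$. Lemma 2 applies to these trial energies after decreasing $\delta_0$. A trial of duration $O(\log(1/s))$ either determines the sign of $h-F(z)$ or shows that $|h-F(z)|\le s$. So $F(z)$ can be evaluated to accuracy $s$ with $O(\log(1/s))$ such trajectories.

Let $R$ be the radius of $\mathcal B_E$. Minimizing $F$ on $\{p=0\}\cap\mathcal B_E$ produces a point with $\Psi\le(E+E_c)/2$. By (10), $\Psi$ has Lipschitz constant $CR$ on the doubled ball. This point is therefore the centre of an inner ball of radius $c(E-E_c)/R$, while $\mathcal B_E$ is an outer ball.

By the dilation argument above, a value of $\Psi$ with error $s$ decides membership up to a distance $CRs/(E-E_c)$. The volume algorithm now applies. The proof for $\varphi$ is the same, with $F$ in place of $\Psi$. ∎

## VI. Calculating flux

Let $\varphi_0=(2\pi E)^n/(n!\prod\nu_j)$. This is the flux through the ball $|z|^2<2E$, and equals the harmonic value of the flux over the saddle [14].

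**Theorem 6.** *Assume (3). Then $|\log(\varphi/\varphi_0)|\le C\mu$. For every $E>E_c$,*

$$
\left|\log\frac{\varphi_\cap}{\varphi_0\,Z_n(E_c/E)}\right|\le C\mu.
$$

*Proof.* The eigenvalues of $A$ lie in $[0,1/10]$, so

$$
e^{-\operatorname{tr}A}\le\det(I+A)^{-1/2}\le\det(I-A)^{-1/2}\le e^{\operatorname{tr}A}.
\tag{17}
$$

By (9), $\mathcal I^+-z_+$ lies between the two ellipsoids $\langle w,(I\pm A)w\rangle<2E$. Equation (17) gives the first claim.

By (15), $(\mathcal I^+\cap\mathcal I^-)-z_c$ lies between the two sets

$$
\left\{|v\cdot w|+\tfrac12\langle w,(I\pm A)w\rangle<E-E_c\right\}.
$$

Define

$$
\Lambda(s)=\operatorname{vol}\left\{s|w_1|+\tfrac12|w|^2<E-E_c\right\},
$$

where $w_1$ is one real coordinate. A linear change of variables shows that the two sets have volumes

$$
\det(I\pm A)^{-1/2}\,\Lambda(s_\pm),\qquad s_\pm=\big|(I\pm A)^{-1/2}v\big|.
$$

By (16), both $s_\pm$ lie between $e^{-2\alpha}\sqrt{2E_c}$ and $e^{2\alpha}\sqrt{2E_c}$.

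For $q\ge1$, the map $w_1\mapsto w_1/q$ sends the set defining $\Lambda(s)$ into the set defining $\Lambda(qs)$. Hence

$$
\Lambda(s)/q\le\Lambda(qs)\le\Lambda(s).
$$

Thus $\Lambda(s_\pm)$ differs from $\Lambda(\sqrt{2E_c})$ by a factor of at most $e^{2\alpha}$, whatever the values of $n$ and $E-E_c$.

The set defining $\Lambda(\sqrt{2E_c})$ is the intersection of two balls of radius $\sqrt{2E}$ centred at $w_1=\pm\sqrt{2E_c}$. Slicing along $w_1$ shows that it occupies the fraction $Z_n(E_c/E)$ of either ball. The total logarithmic error is at most $\operatorname{tr}A+2\alpha\le3\operatorname{tr}A\le C\mu$. ∎

A single energy $E_c$ therefore determines the direct back-reaction throughout the range (3). Near the threshold, $\varphi_\cap$ vanishes like $(E-E_c)^{n+1/2}$.

The intersection of the two balls lies in a ball of radius $\sqrt{2(E-E_c)}$, so $Z_n(s)\le(1-s)^n$. For fixed $\mu$ and $E_c/E>0$, uniform sampling of the dividing surface thus needs exponentially many trajectories to find the overlap. Corollary 5 avoids this cost.

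Finally, $Z_n(t/n)\to\operatorname{erfc}\sqrt t$ as $n\to\infty$. This is the one-excursion return probability obtained from the Gaussian kernel of [18,19], with temperature $E/n$ and mean energy loss $4E_c$.

## VII. Flux in the coupled double well

The $N$ DoF version of the model in [1] is

$$
\mathcal H=\frac{p_1^2}{2}+\frac{q_1^4}{4}-\frac{q_1^2}{2}
+\sum_{j=2}^N\left[\frac{\omega_j}{2}(q_j^2+p_j^2)+\frac{\varepsilon_j}{2}(q_1-q_j)^2\right],\qquad \varepsilon_j\ge0.
$$

In the coordinates $q_1$ and $q_j/\sqrt{\omega_j}$, the Hessian of the potential at the origin has the nonzero entries

$$
h_{11}=-1+\sum_j\varepsilon_j,\qquad h_{1j}=h_{j1}=-\varepsilon_j\sqrt{\omega_j},\qquad h_{jj}=\omega_j(\omega_j+\varepsilon_j).
$$

Assume that the origin is an index-one saddle, which means $\lambda_0^2:=-h_{11}+\sum h_{1j}^2/h_{jj}>0$. Let $-\lambda^2,\Omega_1^2,\dots,\Omega_n^2$ be the eigenvalues, and let $\kappa_0,\dots,\kappa_n$ be the $q_1$-components of orthonormal eigenvectors.

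Measure the normal modes in units of $\lambda/\kappa_0^2$, time in units of $1/\lambda$, and energy in units of $\lambda^4/\kappa_0^4$. The Hamiltonian becomes (2) with

$$
m=1,\qquad W=\tfrac14(x+b)^4,\qquad \nu_j=\Omega_j/\lambda,\qquad g_j=\kappa_j/\kappa_0.
$$

The assumptions of Sec. II hold with $a=\sqrt2$ and $\beta=1/10$, so all our constants are absolute.

To bound $\mu$, note that $(h^{-1})_{11}=-1/\lambda_0^2$ and $\sum_{j\ge0}\kappa_j^2=1$. These give $\mu=(\lambda_0^2-\lambda^2)/(\lambda_0^2\kappa_0^2)$. The eigenvector equation for $-\lambda^2$ gives

$$
\frac{\lambda_0^2}{\lambda^2}-1=\sum_j\frac{h_{1j}^2}{h_{jj}(h_{jj}+\lambda^2)}
\ge\sum_j\frac{h_{1j}^2}{(h_{jj}+\lambda^2)^2}=\frac1{\kappa_0^2}-1.
$$

Hence $\lambda_0^2\kappa_0^2\ge\lambda^2$, and

$$
\theta=\mu\le\frac{\lambda_0^2}{\lambda^2}-1\le\sum_j\frac{\varepsilon_j^2}{\omega_j^3}.
$$

The homoclinic solution is $\gamma=\sqrt2\operatorname{sech}t$. It satisfies $\gamma^3=\gamma-\ddot\gamma$, and $\int_0^\infty\operatorname{sech}t\cos\nu t\,dt=\frac\pi2\operatorname{sech}\frac{\pi\nu}2$. In the original units, Eq. (14) therefore becomes

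$$
E_M=\frac{\pi^2}{4\kappa_0^6}\sum_{j=1}^n\kappa_j^2\,(\lambda^2+\Omega_j^2)^2\operatorname{sech}^2\frac{\pi\Omega_j}{2\lambda},
\tag{18}
$$

and $\varphi_0=(2\pi E)^n/(n!\prod\Omega_j)$.

Now take the parameters of [1]: $N=3$, $\omega_j=1$, $\varepsilon_j=0.1$ and $E=0.1$. Then

$$
\lambda^2=\sqrt{0.9225}-0.15,\qquad \Omega_1^2=\sqrt{0.9225}+0.15,\qquad \Omega_2^2=1.1,
$$

$$
g_1^2=\frac{0.02}{(1.1+\lambda^2)^2},\qquad g_2=0.
$$

These give $\varphi_0=0.1785995\ldots$ and $\mu\approx0.0095$. The rescaled energy is $e=0.15058\ldots$, and $\|B\|^2=g_1^2/\nu_1^2<0.004$. The flux of a single island can be bounded directly, without hypothesis (3).

**Proposition 7.** *At these parameters, for any $0<\rho\le1$, the flux of trajectories passing from $x=\rho$ to $x=-\rho$ lies between $0.178598$ and $0.178600$.*

*Proof.* Put $q=x+b$. We have $x^2\le1.1q^2+11b^2$ and $|z|^2/2\ge125b^2$. Conservation of energy gives

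$$
119.5\,b^2\le e+\max_q\left(0.55q^2-q^4/4\right)<0.4531.
$$

So $|b|<1/16$ on the whole energy surface.

Consider a crossing of $x=0$ with velocity $\xi_0$. While $x$ is monotone and $s=|x|\le1$, in either direction of time,

$$
\frac{\xi^2-\xi_0^2}{2}\ge\frac{s^2}{2}-\int_0^s\left(s'+\tfrac1{16}\right)^3ds'
\ge0.18s^2-\frac{s}{16^3}>-10^{-7}.
$$

Every crossing with $\xi_0^2/2>10^{-7}$ therefore belongs to a monotone passage through $|x|\le\rho$.

At $x=0$ we have $\xi_0^2/2=e-|z|^2/2-b^4/4$, with $b^4/4\le\|B\|^4e^2<4\times10^{-7}$. So all crossings with $\xi_0<0$ and $|z|^2/2<e-5\times10^{-7}$ give distinct passages. Conversely, every passage crosses $x=0$ downwards with $|z|^2/2\le e$.

The flux thus lies between $(1-5\times10^{-7}/e)^2\varphi_0$ and $\varphi_0$. ∎

The table compares these values with those reported in [1]. Its last entry is $\varphi_0Z_2(E_M/E)$, with $E_M\approx0.00485$ from (18) and

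$$
Z_2(s^2)=1-\frac2\pi\left[\arcsin s+\frac s3\,(5-2s^2)\sqrt{1-s^2}\right].
$$

| Flux | LD estimates in [1] | Monte Carlo in [1] | This paper |
|---|---|---|---|
| One island | 0.1797–0.1843 | 0.1779 | 0.178598–0.178600 (proved) |
| Intersection | 0.1130–0.1155 | 0.1102 | 0.1134 (leading order) |

We have not evaluated $\delta_0$, so we do not claim that $\varepsilon_j=0.1$ satisfies (3). The value $0.1134$ is an evaluation of the closed formula, not a certified bound.

## VIII. Conclusions and future work

For weak coupling, the first reactive islands in any number of DoF are sublevel sets of a convex function and of its mirror image. The Hessian of this function differs from the identity by a matrix of trace $O(\mu)$. This one estimate gives the shape of the islands, their threshold for intersection, and the flux formula (1). Together with the escape estimate of Lemma 2, it also shows that the LD cut-off method locates the islands, and it replaces an exponentially large grid by an algorithm of polynomial cost.

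Two restrictions remain. The coupling must satisfy (3), and explicit constants would be needed to certify the overlap for a given molecule. The results also concern only the first islands. They supply the direct back-reaction fraction used in reactive island kinetics [4]. A full rate constant would require control of the later islands, which are twisted by passage near the NHIM and need not be convex.
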